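\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\hP}{\hat{\mathbb{P}}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\tP}{\tilde{\mathrm{P}}}
\newcommand{\tE}{\tilde{\mathrm{E}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
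\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A sharp criterion for the central limit theorem on Galton-Watson trees with random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the random walk on a supercritical Galton-Watson tree with i.i.d.\ positive conductances, we give a necessary and sufficient condition for the central limit theorem for the distance to the root. The condition is $\E[\xi^2]<\infty$ and $\E[1/\max(\xi_1,\dots,\xi_D)]<\infty$, where $D$ is twice the minimal number of offspring, or $D=1$ if there are leaves. When it holds, the convergence is functional and quenched. No moment of the offspring law is needed. We also find the order of the limiting variance when a fraction of the edges has conductance $\eps\to0$. It is asymptotic to $c/\eps$ if the other edges form a supercritical tree, of order $\eps^{2/3}$ in the critical case, and of order $\eps$ in the subcritical case. The first of these results disproves a prediction of Glatzel and Nagel.
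\end{abstract}

{\bf Keywords:} Quenched invariance principle, random conductance model, Galton-Watson trees

\smallskip
{\bf MSC 2020:} 60K37, 60F17, 60J80

\section{Introduction}

A random walk on a supercritical Galton-Watson tree typically moves away from the root at linear speed, and its fluctuations should be Gaussian unless the environment contains deep traps. For the simple random walk, the speed was computed in \cite{LPP95} and a functional central limit theorem is due to Piau \cite{Pia98}. With i.i.d.\ conductances on the edges and a finite offspring mean, the speed is positive exactly when the conductances are integrable \cite{GMPV12}. The fluctuations in this model were studied by Glatzel and Nagel \cite{GN24}, see also \cite{Gla25}. They prove an annealed functional central limit theorem when the conductance law is uniformly elliptic and has an atom, the tree has no leaves, and the offspring law has all moments. They also give a fraction of the edges the conductance $\eps$, and show that the variance $\sigma^2(\eps)$ stays away from zero as $\eps\to0$ if the remaining edges form a supercritical tree.

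We strengthen both results. First, we characterize the pairs of an offspring law and a conductance law for which the central limit theorem holds, and we show that it then holds in almost every environment. Second, we determine the order of $\sigma^2(\eps)$ in all three percolation regimes. In the supercritical regime it diverges like $1/\eps$. In the other two it tends to zero, so that supercriticality is necessary for the lower bound of \cite{GN24}.

For the related biased random walk on Galton-Watson trees \cite{LPP96}, quenched central limit theorems were proved in \cite{PZ08} and, for trees with leaves, in \cite{Bow18}, under an exponential moment condition on the offspring law. Our criterion removes this condition in the unbiased case. Walks with i.i.d.\ transition probabilities on regular trees are treated in \cite{CTU20}. For biased walks among random conductances on $\mathbb Z^d$, Fribergh \cite{Fri13} predicted from a study of local traps that both tails of the conductance law matter for the central limit theorem. Our criterion confirms this picture on trees.

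The proofs use several known devices: regeneration times with an auxiliary coin \cite{CZ04,Guo16,FK18}, the stationary bi-infinite walk \cite{LPP95,GMPV12}, and the two-walk method for quenched limits \cite{BS02,PZ08}. A sharp criterion leaves no room for H\"older's inequality in the environment. We therefore write the second moment of a regeneration time as a first moment for the stationary walk, and bound the latter by comparing the visited vertices with those on the escape ray.

Section \ref{sec:model} contains the model and the two theorems. The regeneration structure and the estimates on it are stated in Section \ref{sec:reg} and proved in Section \ref{sec:aux}. Sections \ref{sec:clt} and \ref{sec:vol} are devoted to the criterion and to the variance, respectively.

\section{Model and Results}\label{sec:model}

Let $\nu=(\nu_j)_{j\ge0}$ be a law on $\mathbb N_0$ with mean $m\in(1,\infty]$, and let $\mu$ be a law on $(0,\infty)$. Under $\p$, the environment $\omega$ consists of a Galton-Watson tree $T$ with offspring law $\nu$ and root $\rho$, an extra parent $\rho^*$ of the root, and i.i.d.\ conductances $\xi_e$ with law $\mu$ on all edges. The extinction probability is $q<1$. For a vertex $z$ we write $|z|$ for its generation, $z^*$ for its parent, and $\xi_z$ for the conductance of the edge $\{z^*,z\}$ above $z$. The tree formed by $z$ and its descendants is $T(z)$. Together with the edge above $z$, it is called the \emph{branch} at $z$.

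Put $\pi(x)=\sum_{e\ni x}\xi_e$. Under $P^x_\omega$, the walk $(X_n)$ starts at $x$ and leaves a vertex $y$ through the edge $e\ni y$ with probability $\xi_e/\pi(y)$. The annealed law $\bbP$ is the average of $P_\omega^\rho$ under $\p(\,\cdot\mid|T|=\infty)$. Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\mu$, and set
\[
d=\min\{j:\nu_j>0\},\qquad D=\max(2d,1).
\]
Given $v$, we consider in the Skorokhod space $\mathbb D[0,1]$ the process
\[
W^n_t=n^{-1/2}\big(|X_{\lfloor nt\rfloor}|-\lfloor nt\rfloor v\big).
\]

\begin{thm}\label{thm:clt}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\E[\xi^2]<\infty$ and $\E[1/\max(\xi_1,\dots,\xi_D)]<\infty$.
\item[(ii)] There are constants $v,\sigma>0$ such that, for $\p$-almost every infinite $\omega$, the process $W^n$ converges in law under $P^\rho_\omega$ to $\sigma B$, where $B$ is a standard Brownian motion.
\item[(iii)] There are constants $v\in\mathbb R$ and $\sigma>0$ such that $W_1^n$ converges in law under $\bbP$ to $\sigma B_1$.
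\end{itemize}
Moreover, if $\E[\xi]<\infty$ and (i) fails, then for every $A>0$
\begin{equation}\label{eq:anti}
\lim_{n\to\infty}\sup_{x\in\mathbb R}\bbP\big(\big||X_n|-x\big|\le A\sqrt n\big)=0.
\end{equation}
\end{thm}

By integration, (ii) also gives the annealed functional limit theorem. For the second result, fix $\alpha\in(0,1)$ and a law $\mu_1$ on $[\kappa^{-1},\kappa]$, where $\kappa\ge1$. For $0<\eps<\kappa^{-1}$ let $\sigma^2(\eps)$ be the variance in Theorem \ref{thm:clt} for
\[
\mu=\alpha\delta_\eps+(1-\alpha)\mu_1 .
\]
We write $f\asymp g$ if $f/g$ stays between two positive constants as $\eps\to0$.

\begin{thm}\label{thm:vol}
Suppose that $\nu_0=0$ and that $\nu$ has a finite fourth moment.
\begin{itemize}
\item[(i)] If $(1-\alpha)m>1$, then $\eps\sigma^2(\eps)$ converges as $\eps\to0$ to a limit in $(0,\infty)$, given in \eqref{eq:limit}.
\item[(ii)] If $(1-\alpha)m=1$, then $\sigma^2(\eps)\asymp\eps^{2/3}$.
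\item[(iii)] If $(1-\alpha)m<1$, then $\sigma^2(\eps)\asymp\eps$.
\end{itemize}
\end{thm}

\begin{remark}
\textup{The number $D$ is the smallest number of edges that separate a given edge from infinity in an infinite tree, far from the root. Heuristically, an edge of conductance $s$ surrounded by $D$ edges of conductance about $t\ll s$, with $t\le1$, is entered with probability of order $t$ and holds the walk for a time of order $s/t$. It contributes $s^2/t$ to the second moment, which explains condition (i). For example, if the conductances are bounded and $\mu((0,t])$ is of order $t^\gamma$ near $0$, the central limit theorem holds if and only if $\gamma>1/D$. On the binary tree the threshold is $1/4$. An atom of $\mu$ at $0$ can be absorbed into the offspring law, which then has $D=1$.}
\end{remark}

\begin{remark}
\textup{In the supercritical case, let $\sigma^2(0)$ be the variance for $\eps=0$, with the cluster of the root conditioned to be infinite. It is finite by Theorem \ref{thm:clt}. It is predicted in \cite[Remark 2.3]{GN24} that $\liminf_{\eps\to0}\sigma^2(\eps)<\sigma^2(0)$. Theorem \ref{thm:vol}(i) shows that this is false. Finite clusters are entered at rate $\eps$ and left after a time of order $1/\eps$, which has a bounded effect on the mean but not on the variance. We do not prove the existence of limiting constants in parts (ii) and (iii).}
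\end{remark}

\section{Regeneration structure}\label{sec:reg}

We use standard facts on electrical networks from \cite{LP16}. Let $\cC(z)$ be the conductance from $z$ to infinity in $T(z)$, and let $\cC^*(z)=(\xi_z^{-1}+\cC(z)^{-1})^{-1}$ be the conductance of the branch at $z$. For an edge $e=\{x,y\}$ of a tree, let $\cC_x$ and $\cC_y$ be the conductances from $x$ and $y$ to infinity after $e$ is removed, and put $\cR_e=1/(\cC_x+\cC_y)$. Then
\begin{equation}\label{eq:hit}
P^x_\omega(\text{hit }y)=\frac{\xi_e}{\xi_e+\cC_x},
\end{equation}
and hitting probabilities multiply along geodesics. The Green function $g(x,y)$ is the expected number of visits to $y$ from $x$, divided by $\pi(y)$. It is symmetric, $g(x,y)=P^x_\omega(\text{hit }y)g(y,y)$, and $g(y,y)$ is the resistance from $y$ to infinity.

Almost every infinite $\omega$ is transient. Indeed, a suitable truncation of the offspring numbers and of the conductances leaves a supercritical tree, so $\p(\cC(\rho)>0)>0$ by \cite{Lyo90}, and the zero-one law for inherited properties \cite[Chapter 5]{LP16} applies. We can therefore fix $k\ge2$ with $\nu_k>0$ and $0<\delta\le K$ such that
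\[
a:=\p(\xi_\rho\le K,\ \cC^*(\rho)\ge\delta)>0,\qquad\text{and we put}\quad b:=\frac{\delta}{(k+1)K}.
\]
A vertex is \emph{regular} if it has $k+1$ edges, all of conductance at most $K$. We equip the walk with independent uniform variables $U_n\in[0,1]$. At a regular vertex $X_n$, the \emph{coin is good} if $U_n\le\pi(X_n)/((k+1)K)$.

\begin{definition}
A time $n$ is a regeneration time, and $X_n$ a regeneration vertex, if $X_n$ is regular, the coin is good, $X_n$ is visited at no other time, and $X_{n-1}\neq X_{n+1}$.
\end{definition}

For a walk started at time $0$ we require $n\ge1$. The definition also applies to bi-infinite paths, and it is invariant under time reversal. The \emph{future} at a regeneration time $n$ consists of the branch at $X_{n+1}$, the path $(X_{n+j})_{j\ge0}$ and the later coins. Its law will be
\[
\Q(A)=Z^{-1}\,\E\big[\xi_\rho\one_{\{\xi_\rho\le K\}}P_\omega^{\rho^*}(A,\ X_n\ne\rho^*\text{ for all }n\ge1)\big],
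\]
where $Z=\E[\cC^*(\rho);\xi_\rho\le K]\ge a\delta$. \emph{Step} $n$ is the crossing of the edge $e_n=\{X_{n-1},X_n\}$. A \emph{block} is a maximal sequence of consecutive steps not separated by a regeneration time. Under $\Q$, let $\tau$ be the first regeneration time, so that the first block consists of the steps $1,\dots,\tau$, and let $\Delta=|X_\tau|-|X_0|$. Let $R$ be the number of distinct edges in this block. Then $\Delta\le R\le\tau$. We write $L_e$ for the total number of crossings of an edge $e$. All of them lie in the same block.

Now suppose $\E[\xi]<\infty$. Under $\tP$, two independent weighted Galton-Watson trees $T^-,T^+$ with roots $o^-,o^+$ are joined by an edge $e_0$ with an independent conductance $\xi_0\sim\mu$. Call the result $\tilde T$, and orient it away from $e_0$. Under $\hP$, the environment has density
\[
\frac{\xi_0\one_{\{|\tilde T|=\infty\}}}{(1-q^2)\E[\xi]}
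\]
with respect to $\tP$, and $(X_n)_{n\ge0}$ and $(X_{-1-n})_{n\ge0}$ are independent walks from $o^+$ and $o^-$, called the forward and the backward walk. Up to isomorphism of trees, $\hP$ is invariant under the reflection $n\mapsto-1-n$. It is also invariant under $n\mapsto-n$, because given the degree of $o^+$, the branches around $o^+$ are i.i.d.\ under $\tP$, and the weight $\xi_{e_0}\xi_{e_1}/\pi(o^+)$ is symmetric. Hence $\hP$ is shift invariant, as in \cite{LPP95,GMPV12}. Under $\hP$, ``the block'' is the one containing step $0$. It has $\hat\tau$ steps and $R$ distinct edges. We abbreviate $L_0=L_{e_0}$ and $\cR_0=\cR_{e_0}$.

\begin{lem}[Renewal structure]\label{lem:renewal}
Suppose $\E[\xi]<\infty$.
\begin{itemize}
\item[(a)] $\bbP$-almost surely there are infinitely many regeneration times $\tau_1<\tau_2<\cdots$. The future at $\tau_j$ has law $\Q$, and the pairs $(\tau_{j+1}-\tau_j,|X_{\tau_{j+1}}|-|X_{\tau_j}|)$, $j\ge1$, are i.i.d.\ copies of $(\tau,\Delta)$, independent of $\tau_1$.
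\item[(b)] $\EQ[\tau]<\infty$, and the block is $\hP$-almost surely finite. Let $f\ge0$ be a function of the future at the start of the block and of the position of step $0$ in it. Let $f_n$ be its value with step $n$ in the role of step $0$. Then
\begin{equation}\label{eq:kac}
\EQ\Big[\sum_{n=1}^\tau f_n\Big]=\EQ[\tau]\,\hE[f].
\end{equation}
\end{itemize}
\end{lem}

\begin{proposition}[Moments of regeneration times]\label{prop:moments}
If $\E[\xi]<\infty$, then $\EQ[R\tau]<\infty$. Moreover, $\EQ[\tau^2]<\infty$ if and only if condition (i) of Theorem \ref{thm:clt} holds.
\end{proposition}

Both statements rest on the next two lemmas. A \emph{gate} of a geodesic is a regular interior vertex at which a branch of conductance at least $\delta$ leaves the geodesic.

\begin{lem}[Quenched estimates along a geodesic]\label{lem:gates}
There are $\theta\in(0,1)$ and $C<\infty$, depending only on $b$, with the following property. Let $\Gamma$ be a geodesic from $x$ to $z$ with $J$ gates in a transient weighted tree.
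\begin{itemize}
\item[(a)] $P^x_\omega(\text{hit }z)\le(1-b)^J\le\theta^J$.
\item[(b)] Let $X,X'$ be independent walks, started at vertices whose geodesics to $z$ contain $\Gamma$. Call a gate a cut if $X$ visits it exactly once, with a good coin, and $X'$ never visits it. Let $L_e$ count the crossings of an edge $e$ by both walks. Then for $i\in\{0,1\}$
\[
E_\omega\big[(1+L_e)^i\,\one_{\{\text{no gate is a cut}\}}\bigm|X\text{ hits }z\big]\le C(1+\xi_e\cR_e)^i\theta^J .
\]
\end{itemize}
\end{lem}

For the second lemma, consider a random weighted tree with a base vertex $o$, oriented away from $o$, whose vertices carry labels from a countable set. Let $h(z)=P^o_\omega(\text{hit }z)$, and let $J(z)$ be the number of gates of the geodesic from $o$ to $z^*$. Let $\cG_z$ be the $\sigma$-field generated by the weighted tree with the strict descendants of $z$ deleted. Both $h(z)$ and $J(z)$ are $\cG_z$-measurable, and $J(z)$ does not depend on $\xi_z$.

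\begin{lem}[Counting visited vertices]\label{lem:count}
Let $\cA\not\ni o$ be a random set of vertices and let $F(z)\ge0$. Suppose that $\{z\in\cA\}$ and $F(z)$ are $\cG_z$-measurable, and that on $\{z\in\cA\}$ the conditional law of $T(z)$ given $\cG_z$ is that of a weighted Galton-Watson tree. Then
\begin{equation}\label{eq:count}
\E\Big[\sum_{z\in\cA}\one_{\{\xi_z\le K\}}h(z)\theta^{J(z)}F(z)\Big]\le\frac{C(b)}{\nu_ka^k}\,\E\Big[\sup_{z\in\cA}F(z)\Big].
\end{equation}
Suppose in addition that $\{z\in\cA\}$ and $F(z)$ do not depend on $\xi_z$, and that $\xi_z$ has law $\mu$ given the rest of the tree. Then the indicator can be dropped, at the cost of a factor $\E[1\vee\xi]/\E[1\wedge\xi;\xi\le K]$.
\end{lem}

\section{Proofs of auxiliary results}\label{sec:aux}

Positive constants $c,C$ may change from line to line.

\subsection{Proof of Lemma \ref{lem:gates}}

By \eqref{eq:hit}, from a gate the walk hits a given neighbor on $\Gamma$ with probability at most $K/(K+\delta)\le1-b$. This proves (a), in both directions along $\Gamma$.

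For (b), let $P^*$ be the law conditioned on $X$ hitting $z$, and let $H$ be the hitting time. Until time $H$, the walk $X$ is the Doob transform by $u(w)=P^w_\omega(\text{hit }z)$. That is, the probability of a path from $w$ to $w'$ is multiplied by $u(w')/u(w)$. Note that $u$ is nondecreasing along $\Gamma$. After time $H$, the walk is unconditioned.

We start with $i=0$ and may assume $J\ge6$. Let $y_1,\dots,y_J$ be the gates in order. A trial at $y_j$ begins at the first visit to $y_j$. It fails at once if the coin is bad, and it fails later if $X$ returns to $y_j$ before $H$. Otherwise it succeeds. Since $\pi(y_j)\ge\delta$, the coin is good with probability at least $b$. The probability of returning before $H$ is not changed by the transform. It is at most $1-b$, because the unconditioned walk steps into the side branch and never comes back with probability at least $\delta/\pi(y_j)\ge b$. So a trial succeeds with conditional probability at least $b^2$.

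After a failure, the next trial takes place at the first gate $y_{j+r}$ not yet visited, where $j+r=J+1$ if there is none. A failure with $r>s\ge1$ requires a return from $y_{j+s}$ to $y_j$ before $H$. By (a) and the monotonicity of $u$, this has probability at most $(1-b)^{s-1}$. Hence there is $\lambda=\lambda(b)>0$ such that
\[
E^*[e^{\lambda r};\text{failure}\mid\text{past}]\le1
\]
in every trial. Begin the trials at $j_0=\lceil J/3\rceil$. Iterating the last inequality, we see that some trial with index in $[J/3,2J/3]$ succeeds, except with probability at most $e^{-\lambda(J/3-1)}$. The corresponding gate is a cut, unless $X'$ visits $y_{j_0}$ or $X$ visits $y_{\lfloor2J/3\rfloor}$ after $H$. By (a), each of these events has probability at most $(1-b)^{J/3-1}$. This settles $i=0$.

Let $e=\{w,w'\}$. After a crossing from $w$ to $w'$, an unconditioned walk makes another one with probability
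\[
r_e=\frac{\xi_e^2}{(\xi_e+\cC_w)(\xi_e+\cC_{w'})},
\]
and an elementary computation gives
\begin{equation}\label{eq:re}
\xi_e\cR_e\le\frac1{1-r_e}\le1+\xi_e\cR_e .
\end{equation}
Under $P^*$, another such crossing by time $H$ has probability at most $r_e$, since the path in between starts and ends at $w'$. Crossings in the two directions alternate. Treating separately $X$ before $H$, $X$ after $H$, and $X'$, we obtain
\begin{equation}\label{eq:L2}
E^*[(1+L_e)^2]\le C(1+\xi_e\cR_e)^2 .
\end{equation}
The case $i=1$ follows from the Cauchy-Schwarz inequality under $P^*$, after enlarging $\theta$.\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:count}}

Call $z\in\cA$ \emph{open} if $\xi_z\le K$ and $z$ has exactly $k$ children $w$, each with $\xi_w\le K$ and $\cC^*(w)\ge\delta$. On $\{z\in\cA,\xi_z\le K\}$, this has conditional probability $\nu_ka^k$ given $\cG_z$. From an open vertex $z$, the walk escapes to infinity inside $T(z)$ with probability at least $b$. In that case $z$ lies on the ray from $o$ to which the walk converges. So the left side of \eqref{eq:count} is at most
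\[
\frac1{\nu_ka^kb}\,\E\Big[E^o_\omega\sum_{z\text{ open, on the ray}}\theta^{J(z)}F(z)\Big].
\]
Since $k\ge2$, every open vertex on the ray is a gate of the ray. The $j$-th of them therefore has $J(z)\ge j-2$, and summing the geometric series proves \eqref{eq:count}.

For the last claim, let $h_1(z)$ be the value of $h(z)$ when $\xi_z$ is replaced by $1$. By \eqref{eq:hit},
\[
(1\wedge\xi_z)h_1(z)\le h(z)\le(1\vee\xi_z)h_1(z),
\]
and it remains to integrate over $\xi_z$ in each summand.\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:renewal}}

Suppose that the walk arrives at $y$ for the first time at time $n$, coming from $y^*$, and that $\xi_y\le K$. Condition on the past and on $\cG_y$, without conditioning on survival. If $y$ is regular, the probability of a good coin and a step to the child $w$ is $\xi_w/((k+1)K)$. This does not involve $\xi_y$ or the other children. Therefore the conditional probability that $n$ is a regeneration time and the future lies in a set $A$ equals
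\begin{equation}\label{eq:factor}
\beta\,\Q(A),\qquad\text{where}\quad\beta=\frac{k\nu_k\,\mu((0,K])^{k-1}Z}{(k+1)K}\ge\nu_ka^kb .
\end{equation}
After a regeneration at $y$, the walk stays strictly below $y$. On this event, the past and $\cG_y$ decide which earlier times are regeneration times and whether $\rho^*$ is ever visited. Also, a regeneration forces survival. Summing \eqref{eq:factor} over $n$ and $y$, we find under $\bbP$ and under $\Q$ that, given that the $j$-th regeneration time exists, the future there has law $\Q$ and is independent of the past. In the same way, under $\hP$, the time $0$ is a regeneration time with positive probability, and given this event the future has law $\Q$.

It remains to show that regenerations occur. For $z\in T^\pm\setminus\{o^\pm\}$, define $h(z)$ and $J(z)$ with base vertex $o^\pm$. If the edge above $z$ belongs to the block, then the forward or the backward walk hits $z$, and no vertex strictly between $o^\pm$ and $z$ is a regeneration vertex. Each of the two walks hits $z$ with probability at most $h(z)$, and a cut in the sense of Lemma \ref{lem:gates} is a regeneration vertex. Hence, for $i\in\{0,1\}$,
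\begin{equation}\label{eq:block}
E_\omega\big[L_0^i\,\one_{\{\text{the edge above }z\text{ is in the block}\}}\big]\le C(1+\xi_0\cR_0)^i\,h(z)\theta^{J(z)} .
\end{equation}
Lemma \ref{lem:count} with $F=\xi_0$, applied on each side, gives
\begin{equation}\label{eq:R}
\hE[R]\le C<\infty .
\end{equation}
By transience the block is finite, and it follows that $\Q(\tau<\infty)=1$. The same two lemmas show that under $\bbP$ the number of vertices visited before the first regeneration has finite mean. This proves (a).

For (b), decompose $\hE[f]$ according to the last regeneration time $-n\le-1$ and shift by $n$. This gives
\[
\hE[f]=\hP(0\text{ is a regeneration time})\sum_{n\ge1}\EQ[f_n;\tau\ge n].
\]
The choice $f=1$ identifies the prefactor as $1/\EQ[\tau]$.\hfill$\Box$

\subsection{Proof of Proposition \ref{prop:moments}}

The first claim follows from \eqref{eq:kac} and \eqref{eq:R}.

\subsubsection{Necessity of the condition}

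By \eqref{eq:kac} and \eqref{eq:re},
\[
\frac{\EQ[\tau^2]}{\EQ[\tau]}=\hE[\hat\tau]\ge\hE[L_0]\ge\hE[\xi_0\cR_0]=c\,\E[\xi^2]\;\tE[\cR_0;|\tilde T|=\infty].
\]
If $d\ge1$, consider the event that $o^-$ and $o^+$ both have $d$ children. If $d=0$, consider the event that $o^-$ has no children and exactly one child of $o^+$ has infinitely many descendants. In both cases the event has positive probability, depends only on the shape of $\tilde T$, and provides $D$ edges separating $e_0$ from infinity. On it, $\cR_0$ is at least the inverse of the sum of their conductances. Thus the last expectation is at least $c\,\E[1/\max(\xi_1,\dots,\xi_D)]$.

\subsubsection{The resistance of a branch}

Let $B$ be a weighted Galton-Watson branch, conditioned to be infinite. Its \emph{trunk} is the set of vertices $z$ such that deleting the branch at $z$ leaves only a finite part of $B$. Let $\cR^\sharp(B)$ be the supremum of the resistance of $B$ after deletion of the branch at one vertex outside the trunk. This is at least the resistance of $B$. We claim that there are a variable $G$ with all moments finite and i.i.d.\ variables $\xi_i'\sim\mu$, independent of $G$, such that
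\begin{equation}\label{eq:res}
|\text{trunk}|\le G,\qquad\cR^\sharp(B)\le\frac2\delta+\sum_{i=1}^G\frac1{\xi_i'} .
\end{equation}

The vertices with infinitely many descendants form a supercritical Galton-Watson tree without leaves, the backbone. The trunk runs down to the first backbone vertex with at least two backbone children, so its length is geometric. Let $B',B''$ be the first two infinite branches there. They are independent copies of $B$, and a deletion outside the trunk leaves the trunk and one of them intact. In each of $B',B''$, follow the first backbone child until reaching a vertex whose second backbone child has a branch of conductance at least $\delta$. This takes a geometric number of steps, independent of the conductances on the path followed. Let $G$ be the total number of edges on the trunk and on these two paths. The series law gives \eqref{eq:res}.

\subsubsection{Sufficiency of the condition}

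Assume (i). By the Cauchy-Schwarz inequality,
\[
\tau^2\le R\sum_{e\text{ in the block}}L_e^2=\sum_{n=1}^\tau RL_{e_n}.
\]
In view of \eqref{eq:kac}, it suffices to show $\hE[RL_0]<\infty$. By \eqref{eq:re}, \eqref{eq:block} and Lemma \ref{lem:count}, this follows from
\begin{equation}\label{eq:goal}
\tE\Big[\xi_0^2\,\cR_0\Big(1+\sum_zh(z)\theta^{J(z)}\Big);|\tilde T|=\infty\Big]<\infty .
\end{equation}
Let $\cR^{(z)}\ge\cR_0$ be the value of $\cR_0$ after deleting the branch at $z$. We will define a set $\Lambda$ of vertices such that $\{z\in\Lambda\}$ does not depend on the branch at $z$, $\Lambda$ does not depend on $\xi_0$, and
\begin{equation}\label{eq:Lambda}
\tE[(1+|\Lambda|)\cR_0;|\tilde T|=\infty]<\infty,\qquad\tE\Big[\sup_{z\notin\Lambda}\cR^{(z)}\Big]<\infty .
\end{equation}
This is enough for \eqref{eq:goal}. For $z\in\Lambda$ we bound $h(z)\theta^{J(z)}$ by $1$. For the other vertices we apply Lemma \ref{lem:count} with $F(z)=\xi_0^2\cR^{(z)}\one_{\{z\notin\Lambda\}}$. In both terms the factor $\xi_0^2$ is integrable and independent of the quantities in \eqref{eq:Lambda}.

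Suppose $d\ge1$. Let $B_1,\dots,B_D$ be the first $d$ branches below $o^-$ and the first $d$ below $o^+$. They are i.i.d.\ and infinite. Let $\Lambda$ be the union of their trunks. Then $\cR_0$ and all $\cR^{(z)}$ with $z\notin\Lambda$ are at most $\min_j\cR^\sharp(B_j)$. Apply \eqref{eq:res} to each $B_j$, with variables $G_j$ and $\xi'_{j,i}$, and put $G=\sum_jG_j$. Then $|\Lambda|\le G$ and
\[
\min_j\cR^\sharp(B_j)\le\frac2\delta+G\sum_{i_1\le G_1,\dots,i_D\le G_D}\frac1{\max_j\xi'_{j,i_j}} .
\]
Given $G_1,\dots,G_D$, the right side has mean at most $2/\delta+G^{D+1}\E[1/\max(\xi_1,\dots,\xi_D)]$. This proves \eqref{eq:Lambda}.

Suppose $d=0$, so that $\E[1/\xi]<\infty$. Let $\Lambda$ be the set of $z$ for which $\tilde T$ without the branch at $z$ is finite. If $\tilde T$ is finite, all $z$ are in $\Lambda$ and the supremum in \eqref{eq:Lambda} is taken to be $0$. Otherwise, let $B_1$ be the first infinite branch below $o^-$ or $o^+$, and let $B_2$ be the second one, if it exists. Then $\Lambda$ lies in the trunk of $B_1$ and $\cR_0\le\cR^\sharp(B_1)$. For $z\notin\Lambda$ we have $\cR^{(z)}\le\cR^\sharp(B_1)+\cR^\sharp(B_2)$, where the second term is omitted if $B_2$ does not exist. Again \eqref{eq:res} gives \eqref{eq:Lambda}.\hfill$\Box$

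\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

Clearly (ii) implies (iii). Whenever $\E[\xi]<\infty$, Lemma \ref{lem:renewal} gives $|X_n|/n\to v$ almost surely, where
\[
v=\EQ[\Delta]/\EQ[\tau]>0 .
\]

\subsection{The invariance principle}

Assume (i). By Proposition \ref{prop:moments}, the variable $\Delta-v\tau$ is centered and square integrable, and the longest of the first $n$ blocks has length $o(\sqrt n)$ in probability. Donsker's theorem and the usual time change, as in \cite{Szn00} or \cite[Section 5]{GN24}, show that $W^n$ converges under $\bbP$ to $\sigma B$, with
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{\EQ[(\Delta-v\tau)^2]}{\EQ[\tau]} .
\end{equation}
Both $\{\tau=\Delta=1\}$ and $\{\tau>\Delta\}$ have positive $\Q$-probability. Hence $v<1$ and $\sigma^2>0$.

For the quenched statement, let $V^n\in C[0,1]$ be the linearly interpolated analogue of $W^n$ for the future at $\tau_1$. Since $\|W^n-V^n\|_\infty\le C(1+\tau_1)/\sqrt n$, it suffices to treat $V^n$. Let $\Phi$ be a bounded Lipschitz function on $C[0,1]$, and put $\varphi_n(\omega)=E^\rho_\omega[\Phi(V^n)]$. We claim that, under the law conditioned on survival,
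\begin{equation}\label{eq:var}
\operatorname{Var}(\varphi_n)\le Cn^{-1/4}.
\end{equation}

Let $X,X'$ be independent walks in the same environment, and let $\ell=\lceil n^{1/4}\rceil$. Let $y,y'$ be their first regeneration vertices in a generation at least $\ell$. The walk $X$ reaches $y$ by time $\tau_\ell$. Replacing the future at $\tau_1$ by the future at $y$ therefore changes $\Phi(V^n)$ by at most $C\ell/\sqrt n$ in $L^1$, and likewise for $X'$.

Let $A$ be the event that $X$ never visits $y'$ and $X'$ never visits $y$. On $A$, the trees $T(y)$ and $T(y')$ are disjoint, and neither past enters them below their roots. Decompose according to the two pasts and apply \eqref{eq:factor} in each tree. This shows that, given $A$, the two futures are independent with law $\Q$. On $A^c$, the two walks have at least $\ell$ common vertices other than $\rho,\rho^*$. By Lemmas \ref{lem:gates}(a) and \ref{lem:count},
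\[
\bbP(A^c)\le\frac1\ell\,\bbE\Big[\sum_zh(z)^2\Big]\le\frac C\ell\,\E\Big[\sum_zh(z)\theta^{J(z)}\Big]\le\frac C\ell .
\]
Since the future at $\tau_1$ also has law $\Q$, we obtain $\operatorname{Var}(\varphi_n)\le C(\ell/\sqrt n+1/\ell)$, which is \eqref{eq:var}.

By the Borel-Cantelli lemma, $\varphi_{n_j}\to E[\Phi(\sigma B)]$ almost surely along $n_j=j^8$. Taking a countable convergence determining family of functions $\Phi$, we get quenched convergence of $V^{n_j}$ for almost every infinite $\omega$. For $n_{j-1}<n\le n_j$ we have $V^n_t=(n_j/n)^{1/2}V^{n_j}_{tn/n_j}$, and $n/n_j\to1$. So the whole sequence converges, and (ii) holds.

\subsection{Necessity when $\E[\xi]<\infty$}

Suppose that (i) fails, so that $\EQ[\tau^2]=\infty$. We prove \eqref{eq:anti}, which excludes (iii). Let $N_n$ be the number of regenerations up to time $n$. Then $N_n/n\to1/\EQ[\tau]$. Since $\EQ[\Delta^2]\le\EQ[R^2]<\infty$ by Proposition \ref{prop:moments}, Kolmogorov's maximal inequality shows that $(|X_n|-N_n\EQ[\Delta])/\sqrt n$ is tight.

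If \eqref{eq:anti} fails, there are thus $\eta,A'>0$ and, along a subsequence, integers $j_n\sim n/\EQ[\tau]$ such that $\bbP(j_n\le N_n\le j_n+A'\sqrt n)\ge2\eta$. By the law of large numbers for the $O(\sqrt n)$ blocks following $\tau_{j_n}$, there is $A''$ such that, for large $n$ in the subsequence,
\begin{equation}\label{eq:conc}
\bbP(n-A''\sqrt n\le\tau_{j_n}\le n)\ge\eta .
\end{equation}
This contradicts the classical fact that sums with infinite variance do not concentrate on the scale $\sqrt n$ \cite{Ess68}. For completeness, fix a large $M$ and condition on $\tau_1$ and on the positions and values of the increments exceeding $M$. The other increments are i.i.d.\ with variance $s_M^2=\operatorname{Var}_\Q(\tau\mid\tau\le M)$, and with high probability there are at least $j_n/2$ of them. By the central limit theorem, the upper limit of the probability in \eqref{eq:conc} is at most $C/s_M$. But $s_M\to\infty$ as $M\to\infty$.

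\subsection{Necessity when $\E[\xi]=\infty$}

We show that $|X_n|/n\to0$ in probability. Then (iii) would force $v=0$, which is impossible because $|X_n|\ge-1$. Zero speed is proved in \cite{GMPV12} for $\nu_0=0$ and $m<\infty$. The following argument covers every $\nu$. We do not condition on survival, and we let $K$ be any number with $\mu((0,K])>0$.

Let $S_1<S_2<\cdots$ be the times of first visits to vertices $y$ with $\xi_y\le K$. At such a time, $T(y)$ is independent of the past. Consider the event that $y$ and its first child $w$ have $k$ children each, that $\xi_w>K$, and that all other edges at $y$ and $w$ have conductance at most $K$. Letting the walk oscillate along $\{y,w\}$, we see that the conditional probability of $S_{i+1}-S_i\ge j$ is at least
\[
c\,\E\Big[\Big(\frac{\xi}{\xi+kK}\Big)^j;\xi>K\Big].
\]
The sum over $j$ is infinite. Hence $S_i/i\to\infty$, and the number $A_n$ of such vertices visited by time $n$ is almost surely $o(n)$.

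When a vertex $y$ with $\xi_y>K$ is first visited, sample in advance the sequence of all jumps out of $y$. Call $y$ \emph{quick} if one of the first $M$ jumps goes to a child. Given the past, this has probability at most $\eta_K=\E[1\wedge(MS/K)]$, where $S$ is the sum of the conductances from $\rho$ to its children. A strict ancestor of $X_n$ with $\xi_y>K$ which is not quick has been left more than $M$ times before time $n$. Therefore the annealed mean of $|X_n|$ is at most that of $A_n$ plus $(n+1)\eta_K+n/M$. Divide by $n$ and let $n$, then $K$, and then $M$ tend to infinity.\hfill$\Box$

\section{The volatility for small $\eps$}\label{sec:vol}

We now prove Theorem \ref{thm:vol}. Edges of conductance $\eps$ are called \emph{small}, and the others \emph{large}. A \emph{cluster} is a connected component for the large edges. We couple all values of $\eps$, including $\eps=0$, by changing only the conductance of the small edges. Constants do not depend on $\eps$. Formula \eqref{eq:sigma} holds for every admissible choice of $K$ and $\delta$, and we use different choices in different regimes.

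For a rooted tree $T$, let $\cR_1(T)$ be the resistance from the root to infinity with unit conductances. By \eqref{eq:res} it has all moments. The actual resistance is at most $\cR_1(T)/\eps$.

\subsection{The supercritical case}

Take $K=\kappa$, and choose $\delta$ such that $a>0$ for $\eps=0$. By Rayleigh monotonicity, the constants in Lemmas \ref{lem:gates} and \ref{lem:count} and in \eqref{eq:R} are uniform in $\eps$. Since $\Delta^2\le\Delta\tau\le R\tau$, equations \eqref{eq:sigma}, \eqref{eq:kac} and \eqref{eq:R} give
\begin{equation}\label{eq:red}
\sigma^2(\eps)=v(\eps)^2\,\hE[\hat\tau]+O(1)=2v(\eps)^2\,\hE[\tau^+]+O(1).
\end{equation}
Here $\tau^+$ is the number of steps $n\ge1$ in the block, and the second equality uses time reversal. By \cite[Theorem 1.2]{GN21}, the speed $v(\eps)$ converges to a limit $v_*$, which is a positive multiple of the speed on an infinite cluster. The latter is positive by Lemma \ref{lem:renewal}, applied to the thinned offspring law. So $v_*>0$.

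Let $g_\eps$ be the Green function of $\tilde T$. The limit
\[
\gamma(x)=\lim_{\eps\to0}\eps\, g_\eps(o^+,x)
\]
exists. Indeed, $\eps g_\eps(o^+,o^+)$ is bounded and monotone in $\eps$, and each factor \eqref{eq:hit} of $P^x_\omega(\text{hit }o^+)$ is monotone in $\eps$ as well. With a superscript $0$ for values at $\eps=0$, we will show that
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\eps\sigma^2(\eps)=2v_*^2\chi,\qquad\chi=\frac{\tE\big[\xi_0^0\sum_{x}\pi^0(x)\gamma(x)\big]}{\tE[\xi_0^0]}\in(0,\infty).
\end{equation}
Positivity is clear, since $\gamma(o^+)>0$ when $e_0$ is large and all edges adjacent to it are small. We write $\tau^+=\sum_eL_e^+\one_{\{e\text{ in the block}\}}$, where $L_e^+$ counts the crossings of $e$ by the forward walk, and split the sum according to the distance of $e$ from $e_0$.

\subsubsection{Distant edges}

Let $R_M$ be the number of edges in the block at distance more than $M$ from $e_0$. Use \eqref{eq:kac} twice, together with $L_eL_f\le(L_e^2+L_f^2)/2$ for the pairs of edges $e,f$ in a block at distance more than $M$. It follows that the distant edges contribute at most $\hE[L_0R_M]$ to $\hE[\tau^+]$. Put
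\[
a_n=\E\Big[\sum_{|z|=n}h(z)\theta^{J(z)}\Big]
\]
for a single weighted Galton-Watson tree based at its root. For $z\in T^+$ we have $\eps\cR_0\le\cR_1(T^-)$, which is independent of $T^+$, and deleting $T^-$ increases $h(z)$. The same holds with the sides exchanged. So \eqref{eq:block} yields
\[
\eps\,\hE[L_0R_M]\le C\sum_{n\ge M}a_n .
\]
By Lemma \ref{lem:count}, $\sum_na_n\le C$ uniformly in $\eps$. Moreover, $a_{n+n'}\le a_na_{n'}$. To see this, let $x$ be the ancestor of $z$ in generation $n$, and let $h_x,J_x$ refer to $T(x)$ alone. Then $h(z)\le h(x)h_x(z)$ and $J(z)\ge J(x)+J_x(z)$, while $T(x)$ is independent of $h(x)$ and $J(x)$. Since $a_n\le1/2$ for some $n\le2C+1$, we conclude that $a_n\le Ce^{-cn}$. Hence
\begin{equation}\label{eq:far}
\eps\,\hE[L_0R_M]\le Ce^{-cM}.
\end{equation}

\subsubsection{Nearby edges}

Fix the environment and an edge $e=\{x,y\}$, with $x$ the endpoint closer to $o^+$. We have $E_\omega[L_e^+]=\xi_e(g_\eps(o^+,x)+g_\eps(o^+,y))$. We claim that almost surely
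\begin{equation}\label{eq:near}
\eps\,E_\omega[L_e^+;e\text{ in the block}]\longrightarrow\xi_e^0(\gamma(x)+\gamma(y)).
\end{equation}
Let $\Gamma$ be the geodesic from $o^+$ to $x$. Suppose first that some $w\in\Gamma$ lies in an infinite cluster. Such clusters are almost surely transient, so $g_\eps(o^+,x)$ and $g_\eps(o^+,y)$ are at most $g_\eps(w,w)=O(1)$. Both sides of \eqref{eq:near} then vanish in the limit.

Otherwise, every $w\in\Gamma$ lies in a finite cluster, so $1/g_\eps(w,w)=O(\eps)$. A regeneration at $w$ at a nonnegative time requires a good coin and no return to $w$. This has probability at most $1/((k+1)Kg_\eps(w,w))=O(\eps)$. If $L_e^+>0$ and $e$ is not in the block, such a regeneration must occur on $\Gamma$. As in \eqref{eq:L2}, $\eps L_e^+$ is bounded in $L^2(P_\omega)$. So the restriction to the block has no effect in the limit, and \eqref{eq:near} follows.

The left side of \eqref{eq:near} is at most $2\kappa\cR_1(T^+)$, and the number of edges within distance $M$ is square integrable. We may thus sum \eqref{eq:near} over these edges and integrate against the density of $\hP$. Letting $M\to\infty$ and using \eqref{eq:far}, we get $\eps\hE[\tau^+]\to\chi<\infty$. Together with \eqref{eq:red}, this proves \eqref{eq:limit}.

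\subsection{Reduction to a single cluster}

From now on $(1-\alpha)m\le1$, so all clusters are finite. Take $K=\eps$ and $\delta=\delta_0\eps$, where $\delta_0\in(0,1]$ is such that a branch with unit conductances has conductance at least $\delta_0$ with probability at least $1/2$. Then $a\ge\alpha/2$ and $b=\delta_0/(k+1)$, and all edges at a regular vertex are small.

Let $\cN$ be the number of steps across small edges in the block. Put $\bbP^\circ=\hP(\,\cdot\mid e_0\text{ small})$, and note that $\hP(e_0\text{ small})\asymp\eps$. Under $\bbP^\circ$, let $\cK$ be the cluster of $o^+$. It is a Galton-Watson tree with offspring mean $(1-\alpha)m$. Let $\zeta$ be the first $n\ge1$ for which $e_n$ is small, and let $Y$ be the distance between $X_0$ and $X_\zeta$. Let $\cL$ be the $\sigma$-field generated by the weighted cluster $\cK$, its adjacent small edges, and $X_0,\dots,X_\zeta$.

\begin{lem}\label{lem:leg}
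We have $\bbE^\circ[\cN\mid\cL]\le C$ and $\bbE^\circ[\zeta^2]\le C\eps^{-2}$.
\end{lem}

\begin{proof}
Given $\cL$, the trees beyond the small edges adjacent to $\cK$ are independent weighted Galton-Watson trees. The rest of the path consists of two independent walks, started at $X_\zeta$ and at $o^-$. Orient $\tilde T$ away from $\cK$. For a small edge $e$ above a vertex $z$, apply Lemma \ref{lem:gates} to the geodesic to $z$ from its ancestor adjacent to $\cK$. The interior of this geodesic is not visited by $X_0,\dots,X_\zeta$. The geodesic to $z$ from either starting point has at most two more gates. Also, $\xi_e\cR_e\le\cR_1(T(z))$, which is integrable and independent of $\cG_z$. As in \eqref{eq:block}, we obtain
\[
\bbE^\circ[\cN\mid\cL]\le C+C\sum_{o\in\{X_\zeta,o^-\}}\bbE^\circ\Big[\sum_{z\notin\cK\cup\{o\}}\one_{\{\xi_z=\eps\}}h(z)\theta^{J(z)}\Bigm|\cL\Big],
\]
where $h$ and $J$ are based at $o$. This is bounded by \eqref{eq:count}, applied conditionally on $\cL$.

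For the second bound, let $s(x)$ be the number of small edges at $x\in\cK$, and let $s(\cK)=\sum_xs(x)$. Let $g_\cK$ be the Green function of the walk killed when it crosses a small edge, and put $u(x)=E^x_\omega[\zeta]$. Since the walk is eventually killed,
\begin{equation}\label{eq:killed}
\eps\sum_xs(x)g_\cK(y,x)=1\qquad\text{for all }y\in\cK .
\end{equation}
The Markov property gives $E^x_\omega[\zeta^2]\le2\sum_yg_\cK(x,y)\pi(y)u(y)$. Hence
\[
\eps\sum_xs(x)E^x_\omega[\zeta^2]\le2\mathcal E,\qquad\mathcal E:=\sum_x\pi(x)u(x)=\sum_{e\subset\cK}\xi_e(\nabla_eu)^2+\eps\sum_xs(x)u(x)^2,
\]
where the last equality follows from the one-step equation for $u$.

Keeping only the edges to first children splits $\cK$ into descending chains. Each chain ends at a vertex whose edge to its first child is small. On the $i$-th chain, with $\ell_i$ vertices, the Cauchy-Schwarz inequality gives $u\le(\ell_i\mathcal E_i/\eps)^{1/2}$. Here $\mathcal E_i$ is the part of the energy $\mathcal E$ carried by the chain and its final small edge. Summing over the chains and using the Cauchy-Schwarz inequality again, we find
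\[
\mathcal E\le\frac{\kappa^2}\eps\sum_iV_i,\qquad V_i=\ell_i\Big(\sum_{x\text{ in chain }i}\deg x\Big)^2 .
\]
In breadth-first order, the $V_i$ form an initial segment of an i.i.d.\ sequence, and there are at most $s(\cK)$ of them. They are square integrable, because $\ell_i$ is geometric and $\nu$ has a fourth moment.

Finally, the probability of a planar cluster with its adjacent edges is a product of factors $\nu_{\deg x-1}$ for the vertices and of factors for the edges. It does not change when the role of $e_0$ is given to another adjacent small edge. Therefore
\[
\bbE^\circ[\zeta^2]=\bbE^\circ\Big[\frac1{s(\cK)}\sum_xs(x)E_\omega^x[\zeta^2]\Big]\le\frac{2\kappa^2}{\eps^2}\,\E\Big[\sup_n\frac1n\sum_{i\le n}V_i\Big].
\]
The last expectation is finite by Doob's inequality for reverse martingales.
\end{proof}

Apply \eqref{eq:kac} to functions that vanish unless $e_0$ is small. This gives $\EQ[\cN]=\hP(e_0\text{ small})\EQ[\tau]$ and $\EQ[\cN^2]=\EQ[\cN]\,\bbE^\circ[\cN]\le C\,\EQ[\cN]$. Hence $1\le\EQ[\cN]\le C$ and $\EQ[\tau]\asymp1/\eps$. Under $\Q$, the steps $1$, $\tau$ and $\tau+1$ cross small edges. So $\tau$ is the sum of the values of $\zeta$ attached to the $\cN$ small steps of the block, and $\Delta$ is at most the sum of the values of $Y$. The Cauchy-Schwarz inequality, \eqref{eq:kac} and Lemma \ref{lem:leg} yield
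\begin{gather*}
\EQ[\tau^2]\le C\,\bbE^\circ[\cN\zeta^2]\le C\eps^{-2},\qquad\EQ[\Delta^2]\le C\,\bbE^\circ[\cN Y^2]\le C\,\bbE^\circ[Y^2],\\
v(\eps)\le C\eps\,\bbE^\circ[Y].
\end{gather*}
Inserting these bounds into \eqref{eq:sigma}, we arrive at
\begin{equation}\label{eq:two}
c\eps\big(\EQ[\Delta^2]-C\,\bbE^\circ[Y]^2\big)\le\sigma^2(\eps)\le C\eps\,\bbE^\circ[Y^2].
\end{equation}

\subsection{The subcritical case}

The variable $Y-1$ is at most the height of $\cK$, which has exponential tails. Thus $\sigma^2(\eps)\le C\eps$ and $v(\eps)\le C\eps$. By \eqref{eq:factor}, $\Q(\tau=\Delta=1)\ge\beta\ge c$. So \eqref{eq:sigma} gives $\sigma^2(\eps)\ge c\eps(1-v(\eps))^2$, and (iii) follows.

\subsection{The critical case}

The cluster $\cK$ is now a critical Galton-Watson tree with finite positive offspring variance. By Kolmogorov's estimate \cite[Chapter 12]{LP16}, its height is at least $r$ with probability at most $C/r$.

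\subsubsection{Upper bound}

We claim that for $r\ge1$
\begin{equation}\label{eq:tail}
\bbP^\circ(Y>3r)\le C\min\Big(\frac1r,\frac1{\eps r^4}\Big).
\end{equation}
The first bound is the height estimate. For the second, let $A_r$ be the event that $e_0$ is large, that $o^-$ is joined to generation $r$ of $T^-$ by large edges, and that the forward walk reaches generation $r$ of $T^+$ along large edges before it hits $o^-$. If $Y>3r$, consider the edges with numbers $r+1,\dots,2r$ on the geodesic from $X_0$ to $X_{\zeta-1}$. At the last crossing of each of them before time $\zeta$, the shifted event $A_r$ occurs. Decomposing according to the last small step, as in the proof of \eqref{eq:kac}, we get
\[
r\,\hP(e_0\text{ small})\,\bbP^\circ(Y>3r)\le\hP(A_r)\le\frac Cr\,\E[\cC_r].
\]
Here $\cC_r$ is the conductance from the root of a critical cluster to its generation $r$. We used that deleting the small edges increases the probability of every path of large edges, so that the requirement on the forward walk has quenched probability at most $\cC_r/\xi_0$.

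To bound $\cC_r$, use Dirichlet's principle with the following test function. It decreases linearly from $1$ at the root to $0$ in generation $\lceil r/2\rceil$ along the vertices with descendants in generation $r$, and it is constant across all other edges. The expected number of such vertices in each of the generations $1,\dots,\lceil r/2\rceil$ is at most $C/r$. Hence $\E[\cC_r]\le Cr^{-2}$, and \eqref{eq:tail} follows. By summation,
\begin{equation}\label{eq:Y}
\bbE^\circ[Y^2]\le C\eps^{-1/3},\qquad\bbE^\circ[Y]\le C\log(1/\eps).
\end{equation}
With \eqref{eq:two}, this gives $\sigma^2(\eps)\le C\eps^{2/3}$.

\subsubsection{Lower bound}

By \eqref{eq:two} and \eqref{eq:Y}, it suffices to prove $\EQ[\Delta^2]\ge c\eps^{-1/3}$. Let $s_r$ be the number of small edges leading from the generations $r,\dots,2r-1$ of $\cK$ to children. Generation $j$ of $\cK$ has mean size $1$ and second moment $O(1+j)$. Thus $\E[s_r]=\alpha mr$ and $\E[s_r^2]\le Cr^3$. Also $\p(s_r>0)\le C/r$. For small $c_1>0$ we therefore have $\E[s_r;s_r\ge c_1r^2]\ge\alpha mr/2$, and the Cauchy-Schwarz inequality gives $\p(s_r\ge c_1r^2)\ge c/r$. The height estimate and Markov's inequality for the first $\lceil\sqrt t\,\rceil$ generations give $\p(s(\cK)>t)\le Ct^{-1/2}$. So for a large constant $A$ and all $r\ge1$,
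\begin{equation}\label{eq:goodcluster}
\p\big(s_r\ge c_1r^2,\ s(\cK)\le Ar^2\big)\ge c/r .
\end{equation}

Choose $r=\lfloor(4\kappa A\eps)^{-1/3}\rfloor$, and fix a cluster as in \eqref{eq:goodcluster}, with root $o$. Let $y\in\cK$ lie in a generation below $2r$. The resistance between $y$ and $o$ is at most $2\kappa r$, and this bounds the Green function from $y$ of the walk killed also at $o$. Hence the walk from $y$ crosses a small edge before hitting $o$ with probability at most $2\kappa r\cdot\eps s(\cK)\le1/2$. Using \eqref{eq:killed}, we deduce
\[
g_\cK(o,y)\ge\frac12g_\cK(o,o)\ge\frac1{2\eps s(\cK)} .
\]
So the walk from $o$ first leaves $\cK$ through one of the $s_r$ edges with probability at least $s_r/(2s(\cK))\ge c_1/(2A)$.

Now $\Q$ is the law of the walk from $\rho^*$, given $\xi_\rho=\eps$ and conditioned on never returning to $\rho^*$. Apply the above to the cluster of $\rho$. By \eqref{eq:factor}, the vertex at which the walk leaves the cluster is a regeneration vertex with probability at least $c$. In that case the walk never returns to $\rho^*$. Moreover $\Delta\ge r$, because no vertex of the cluster is regular. Thus $\Q(\Delta\ge r)\ge c/r$, and $\EQ[\Delta^2]\ge cr\ge c\eps^{-1/3}$. This completes the proof of Theorem \ref{thm:vol}.\hfill$\Box$

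\end{document}
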